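\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\on}{\operatorname}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\D}{{\mathfrak d}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\uu}{{\mathfrak u}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\YD}{{\on{YD}}}
\newcommand{\act}{\triangleright}

\begin{document}

\title[Doubles and prime ideals of connected Hopf algebras]{Doubles of Lie bialgebras and prime ideals of connected Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a connected Hopf algebra $H$ of finite Gelfand--Kirillov dimension by transporting its adjoint action to the double of a Lie bialgebra. We prove that each nonzero ideal of each quotient of $H$ contains a nonzero finite dimensional subspace which is stable under a twisted adjoint action. For solvable $H$, we deduce the Dixmier--Moeglin equivalence conjectured by Bell and Leung, together with normal separation and catenarity. For arbitrary $H$, we obtain an analogue of Ado's theorem; in particular, $H$ is residually finite dimensional.
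\end{abstract}

\maketitle

The ground field $\kk$ is algebraically closed of characteristic $0$. Ideals are two-sided, and summation signs are omitted in Sweedler's notation.

\section*{Introduction}

A prime ideal $P$ of a noetherian algebra $A$ is \emph{locally closed} if it differs from the intersection of the primes strictly containing it. It is \emph{rational} if the center of the ring of fractions of $A/P$ is $\kk$. Dixmier and Moeglin proved that in the enveloping algebra of a finite dimensional Lie algebra, the locally closed, primitive and rational ideals are the same (\cite{Di,Mo}). In \cite{BL}, Bell and Leung conjectured that this \emph{Dixmier--Moeglin equivalence} holds in all affine noetherian Hopf algebras of finite Gelfand--Kirillov (GK) dimension, and they proved it in the cocommutative case.

The nearest non-cocommutative relatives of enveloping algebras are the connected Hopf algebras of finite GK-dimension (\cite{Zh,BOZZ}). They need not be enveloping algebras, even as algebras (\cite{BGZ}). The closest results on the conjecture that we know of concern Hopf Ore extensions of a commutative Hopf algebra by one variable (\cite{BLM}), and Ore extensions which satisfy a local finiteness condition (\cite{BWW}). An Ore presentation alone does not suffice, as the equivalence can fail for $R[x;\delta]$ with $R$ commutative and affine (\cite{BLLM}).

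A connected Hopf algebra $H$ is the Etingof--Kazhdan quantization, at $\hbar=1$, of a Lie bialgebra $\g$ (see Section \ref{sec:Q}). We prove:

\begin{thmA}
Let $H$ be a connected Hopf algebra of finite GK-dimension. Assume that $\g$ is a solvable Lie algebra, or that all finite dimensional simple $H$-modules are one-dimensional. Then:
\begin{enumerate}
\item[(a)] for any ideals $P\subsetneq I$ of $H$, the ideal $I/P$ contains a nonzero normal element of $H/P$;
\item[(b)] $H$ satisfies the Dixmier--Moeglin equivalence;
\item[(c)] $H$ is catenary, and $\on{ht}P+\on{GKdim}H/P=\on{GKdim}H$ for each prime $P$.
\end{enumerate}
\end{thmA}

This applies, for instance, to every connected Hopf algebra which is an iterated Ore extension $\kk[x_1][x_2;\delta_2]\cdots[x_n;\delta_n]$, with no condition on the derivations. Indeed, the primes of such an algebra are completely prime (\cite{Si}). For enveloping algebras of solvable Lie algebras, (c) is Gabber's theorem.

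Solvability is needed in (a), which fails for $U(\mathfrak{sl}_2)$. It should not be needed in (b), but we do not prove the conjecture for non-solvable $H$. Our main technical result (Theorem \ref{thm:finite}) holds without this assumption, as does the following analogue of Ado's theorem.

\begin{thmB}
Any connected Hopf algebra $H$ of finite GK-dimension has a finite dimensional module $V$ such that $\bigoplus_{n\geq0}V^{\otimes n}$ is faithful. In particular, $H$ is residually finite dimensional.
\end{thmB}

The classical proofs of (a) and (b) rest on the local finiteness of the adjoint action, and this fails for $H$. For example, let $H$ be generated by $X,Y,Z$, with
$$
[Y,X]=X,\quad [Y,Z]=Z,\quad [X,Z]=Z^2/2,
$$
where $Y,Z$ are primitive and $\Delta(X)=X\otimes1+1\otimes X+Z\otimes Y$. The adjoint action of $X$ takes $Z^k$ to $\frac k2Z^{k+1}$. If the action is twisted by the character $Y\mapsto-n/2$, the coefficient becomes $\frac{k-n}2$, and $1,Z,\dots,Z^n$ span a stable subspace. One recognizes here the sections of a line bundle on $\mathbb P^1$. We show that a projective variety of this kind is always present.

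The method comes from the paper \cite{EG} of Enriquez and Geer. They carry the Drinfeld double through the prop isomorphism defined by a quantization functor, and show that the structure obtained on the Lie side is forced to be the classical one. We do the same with $H$ itself, viewed as an algebra with an action of its double. On the Lie side, we find a commutative algebra, on whose spectrum the double $\D$ of $\g$ acts. Sending a point to its stabilizer maps this spectrum to a Grassmannian of $\D$. The homogeneous coordinates form finite dimensional $\D$-modules, which we carry back to $H$.

Some other ideas are borrowed. The relation between commutative algebras in Drinfeld's category and actions with coisotropic stabilizers is due to Li-Bland and \v Severa (\cite{LS}). Recovering a quantum group from a locally finite part goes back to Joseph and Letzter (\cite{JL}). The passage from (a) to (b) adapts the classical argument with semi-invariants (\cite{Di}).

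\section{Reminders on connected Hopf algebras and quantization}

This section collects the published results that we use, and explains why the quantization theorems may be applied at $\hbar=1$.

\subsection{Connected Hopf algebras}\label{sec:conn}

A Hopf algebra is \emph{connected} if its coradical is $\kk$. In the rest of the paper, $H$ is connected and of finite GK-dimension.

By \cite{Zh}, Section 6, the graded algebra $\on{gr}H$ of the coradical filtration is a polynomial algebra on $\on{GKdim}H$ generators of positive degrees. Moreover, $H$ is an affine noetherian domain, Auslander regular and Cohen--Macaulay. Since $\on{gr}H$ is commutative and affine, $H$ satisfies the Nullstellensatz (\cite{Du}). Hence locally closed primes are primitive, and primitive ideals are rational (\cite{BG}, II.7).

The characters of $H$ form a unipotent algebraic group, because the abelianization of $H$ is a commutative affine connected Hopf algebra. A character $\psi$ defines algebra automorphisms
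$$
\tau^l_\psi(h)=\psi(h_1)h_2,\qquad \tau^r_\psi(h)=h_1\psi(h_2).
$$
Each $\tau^l_\psi$ commutes with each $\tau^r_{\psi'}$. The \emph{twisted adjoint action} of $H$ on itself is
$$
h\act_\psi a=h_1\psi(h_2)\,a\,S(h_3).
$$
It preserves every ideal of $H$.

\subsection{Yetter--Drinfeld modules}

Let $\YD(H)$ be the category of left $H$-modules $V$ with a left coaction $v\mapsto v_{-1}\otimes v_0$, such that
\begin{equation}\label{eq:YD}
(hv)_{-1}\otimes(hv)_0=h_1v_{-1}S(h_3)\otimes h_2v_0 .
\end{equation}
Its braiding is $v\otimes w\mapsto v_{-1}w\otimes v_0$. With the coaction $\Delta$ and the action $\act_\varepsilon$, the algebra $H$ is a commutative algebra in $\YD(H)$, since $(a_1\act_\varepsilon b)a_2=ab$.

\subsection{Drinfeld's category}\label{sec:O}

Let $\g$ be a finite dimensional Lie bialgebra such that $\n:=\g^*$ is a nilpotent Lie algebra. Let $\D=\g\oplus\n$ be its double, $r\in\g\otimes\n$ the canonical element, and $t=r+r^{21}$. The Lie algebra $\n$ acts nilpotently on $\n$ and on $\D/\n\simeq\n^*$, hence on $\D$.

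Let $\cO$ be the category of $\D$-modules on which $\n$ acts locally nilpotently. An object $V$ of $\cO$ carries an action $\g\otimes V\to V$, and a coaction $V\to\g\otimes V$ given by $r$.

Any composition of brackets, cobrackets, actions and coactions is a linear combination of \emph{normally ordered} ones, in which the cobrackets and coactions come first (see \cite{EG}, Section 1, and \cite{AT}). The number of cobrackets and coactions is preserved by this rewriting, and we call it the degree. By nilpotency, a given vector is killed by all operations of large degree. So infinite series of such operations make sense on $\cO$.

In particular, any formal series in the $t_{ij}$ acts on tensor products of objects of $\cO$, and it is invertible if its constant term is nonzero. Fix a Drinfeld associator $\Phi$ over $\kk$ (\cite{Dr}). We will use that $\Phi(A,B)-1$ has no terms of degree $<2$, and that $\Phi(0,B)=1$. We write $\cO_\Phi$ for $\cO$ with the associativity constraint $\Phi(t_{12},t_{23})$ and the braiding $(21)\circ e^{t/2}$.

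\subsection{Quantization at $\hbar=1$}\label{sec:Q}

The Etingof--Kazhdan functor $Q$ (\cite{EK1,EK2}) is an isomorphism of completed props (\cite{EK2,EE}; see \cite{EG}, Section 1.4). It is compatible with doubles (\cite{EK1,EG}). The form of this compatibility which we need is the braided tensor equivalence between the Yetter--Drinfeld modules on the two sides (\cite{EK6}), which also comes from an isomorphism of completed props (\cite{AT}, Section 6).

On the Hopf side, the elements of the completed props are series of operations in which reduced coproducts and reduced coactions come first. For a connected Hopf algebra, these series have finitely many nonzero terms on any given vector. On the Lie side, the same holds when the cobracket is conilpotent. So no formal parameter is needed, and the quoted results take the following form.

\begin{thm}[\cite{EK2,EE,EK6,AT}]\label{thm:EK}
\

(a) Any connected Hopf algebra is of the form $H=Q(\g)$, where $\g\subset H$ is a Lie bialgebra with conilpotent cobracket, and $H=S(\g)$ as a vector space.

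(b) If $\dim\g<\infty$, there is a braided tensor equivalence $F:\cO_\Phi\to\YD(H)$ which is the identity on the underlying vector spaces and linear maps. Its tensor structure $J:F(V)\otimes F(W)\to F(V\otimes W)$ is a series of normally ordered operations.

(c) The structure maps of $(H,F(V))$ are universal series of normally ordered operations in those of $(\g,V)$. Conversely, the decomposition $H=S(\g)$ and the structure maps of $(\g,V)$ are universal series in those of $(H,F(V))$. If the cobracket and the coaction are zero, then $H=U(\g)$, with its usual action on $V$.
\end{thm}

By (c), both constructions are natural for maps of pairs which respect all the structure maps.

\begin{lemma}\label{lem:basic}
We have $\dim\g=\on{GKdim}H$, and $\n$ is nilpotent. For $V\in\cO$, the space of coinvariants of $F(V)$ is $V^\n$.
\end{lemma}

{\em Proof.} The product and coproduct of $H$ respect the coradical filtration, hence so do all universal operations. Therefore $\on{gr}H\simeq S(\on{gr}\g)$ as graded vector spaces, with $\on{gr}\g$ in positive degrees. Comparing Hilbert series gives the first statement. The second follows from the conilpotency of $\g$.

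Each nonconstant term in the series for the coaction of $F(V)$ begins with the coaction of $V$. Each term in the series for the coaction of $V$ begins with the reduced coaction of $F(V)$. This gives the last statement. \hfill\qed\medskip

\section{Dequantization of the adjoint action}

We first identify the algebra of $\cO_\Phi$ which corresponds to $H$. We then construct modules over this algebra, and show that they correspond to twisted adjoint actions.

\subsection{The algebra $\cA$}

Let $\cA$ be the commutative algebra of $\cO_\Phi$ such that $F(\cA)=H$, and let $m$ be its product. So $\cA=H$ as vector spaces, and the product of $H$ is $m\circ J$.

\begin{lemma}\label{lem:comm}
We have $m\circ t=0$, and $m$ is commutative and associative in the usual sense.
\end{lemma}

{\em Proof.} We have $m\circ(21)\circ e^{t/2}=m$. Applying this twice gives $m\circ(e^t-1)=0$. As $(e^t-1)/t$ is invertible, $m\circ t=0$. Then $m\circ(21)=m$.

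Set $\mu=m\circ(m\otimes\on{id})$ and $\mu'=m\circ(\on{id}\otimes m)$. Then $\mu t_{12}=0$, $\mu't_{23}=0$ and $\mu'=\mu\Phi^{-1}$. Write $\Phi^{-1}=1+t_{12}w_1+t_{23}w_2$, where $w_1,w_2$ are series in $t_{12},t_{23}$. Then
$$
\mu'=\mu+\mu t_{23}w_2,\qquad\text{so}\qquad 0=\mu't_{23}=\mu t_{23}(1+w_2t_{23}).
$$
The last factor is invertible. So $\mu t_{23}=0$, and $\mu'=\mu$. \hfill\qed\medskip

Thus $\cA$ is an ordinary commutative algebra, on which $\D$ acts by derivations. The unipotent group $N=\exp(\n)$ acts rationally on $\cA$ by automorphisms, compatibly with its adjoint action on $\D$. By Lemma \ref{lem:basic}, $\cA^N=\kk$.

\begin{lemma}\label{lem:X}
$\cA$ is the algebra of functions on an affine variety $X$, on which $N$ acts transitively.
\end{lemma}

{\em Proof.} $\cA$ is the directed union of its finitely generated $N$-stable subalgebras. Let $\cA'$ be one of them. A nonzero $N$-stable ideal of $\cA'$ contains a nonzero invariant, so it contains $1$. Applying this to the nilradical and to the ideal of a closed orbit, we see that $\on{Spec}\cA'$ is reduced and is a single orbit.

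Choose $\cA'$ such that this orbit has maximal dimension. If $\cA''\supset\cA'$ is another such subalgebra, then $\on{Spec}\cA''\to\on{Spec}\cA'$ is an equivariant map between orbits of equal dimension. It is an isomorphism, because the closed subgroups of $N$ are connected. Hence $\cA=\cA'$. \hfill\qed\medskip

\subsection{The map to the Grassmannian}

For $x\in X$, let $\q_x\subset\D$ be the Lie subalgebra of elements whose vector field vanishes at $x$. Since $N$ is transitive, $\D=\n+\q_x$. Let $p=\dim\q_x$, and define
$$
\pi:X\to\mathbb P(\wedge^p\D),\qquad x\mapsto\wedge^p\q_x .
$$
This is an $N$-equivariant morphism. Its differential at $x$ intertwines the vector fields defined by any $y\in\D$ on the two sides. For $y\in\n$, this follows from equivariance. For $y\in\q_x$, both vectors are zero.

Write $X=N/N'$, with base point $x_0$, and let $K\subset N$ be the stabilizer of $\q_{x_0}$. Then $K$ normalizes $\n\cap\q_{x_0}=\on{Lie}N'$. So the unipotent group $\Gamma:=K/N'$ acts on $X$ by right translations, and the algebra of functions on $\pi(X)=N/K$ is $\cA^\Gamma$.

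The action of $\Gamma$ commutes with that of $\D$. Indeed, each $\gamma\in\Gamma$ commutes with $\n$ and satisfies $\q_{\gamma x}=\q_x$, and we have $\D=\n+\q_x$ for each $x$.

Let $C=\bigoplus_{k\geq0}C_k$ be the homogeneous coordinate ring of the closure $Y$ of $\pi(X)$. The vector fields of $\D$ are tangent to $\pi(X)$. So $\D$ acts on $C$ by derivations, and each $C_k$ is a finite dimensional object of $\cO$.

\begin{lemma}\label{lem:u}
There exist $e\geq1$ and an $N$-invariant $u\in C_e$ such that $\pi(X)=\{u\neq0\}\subset Y$.
\end{lemma}

{\em Proof.} The set $Y\setminus\pi(X)$ is closed, $N$-stable and different from $Y$. So for some $e\geq1$, the elements of $C_e$ vanishing on it form a nonzero $N$-module. Let $u\neq0$ be an invariant in this module. The zero set of $u$ is $N$-stable and does not contain the dense orbit $\pi(X)$, so it does not meet it. \hfill\qed\medskip

Set $B_n:=C_{ne}$ for $n\geq1$. Then $B_n$ is a quotient of the $\D$-module $B_1^{\otimes n}$, and we have an increasing union
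\begin{equation}\label{eq:union}
\cA^\Gamma=\bigcup_{n\geq1}B_n\,u^{-n}.
\end{equation}

\subsection{The modules $M_n$}

For $y\in\D$, set $c(y):=y(u)/u\in\cA^\Gamma$. Then $c$ is a $1$-cocycle which vanishes on $\n$. Let $M_n:=\cA u^n$ be the free $\cA$-module on $u^n$, with the action of $\D$ given by
$$
y(fu^n)=\big(y(f)+nc(y)f\big)u^n .
$$
This is an object of $\cO$. It contains $B_n$ as a submodule, and $M_n^\n=\kk u^n$. The group $\Gamma$ acts on $M_n$ by the $\D$-module automorphisms $fu^n\mapsto\gamma(f)u^n$. We again denote by $m$ the product $\cA\otimes M_n\to M_n$.

\begin{lemma}\label{lem:module}
$M_n$ is a left $\cA$-module in $\cO_\Phi$.
\end{lemma}

{\em Proof.} Write $t=\sum_iy_i\otimes y^i$, and let $\partial$ be the derivation $\sum_ic(y^i)y_i$ of $\cA$. By Lemma \ref{lem:comm},
$$
(m\circ t)(f\otimes w)=n\,\partial(f)\,w\qquad(f\in\cA,\ w\in M_n).
$$
The maps $m\circ t$ and $m$ are $\D$-linear, so $\partial$ commutes with $\D$.

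Let $m^{(3)}:\cA\otimes\cA\otimes M_n\to M_n$ be the triple product, and let $\partial_2$ denote $\partial$ acting on the second factor. Then $m^{(3)}t_{12}=0$ and $m^{(3)}t_{23}=n\,m^{(3)}\partial_2$, while $\partial_2$ commutes with $t_{12}$ and $t_{23}$. It follows that
$$
m^{(3)}\Phi(t_{12},t_{23})=m^{(3)}\Phi(0,n\partial_2)=m^{(3)},
$$
which is the required associativity. \hfill\qed\medskip

\subsection{Return to the Hopf algebra}

By Lemma \ref{lem:module}, $F(M_n)$ is a left module over the algebra $H$ of $\YD(H)$, with product $a\star w:=m(J(a\otimes w))$. Define
$$
\iota_n:H\to F(M_n),\qquad a\mapsto a\star u^n .
$$
Since $J$ is natural, $\iota_n$ is $\Gamma$-equivariant.

\begin{prop}\label{prop:twist}
The map $\iota_n$ is bijective. There is a character $\psi_n$ of $H$ such that $\iota_n$ takes the action $\act_{\psi_n}$ to the Yetter--Drinfeld action of $H$ on $F(M_n)$.
\end{prop}

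{\em Proof.} Equipped with $\star$ and its coaction, $F(M_n)$ is a Hopf module. Its space of coinvariants is $\kk u^n$, by Lemma \ref{lem:basic}. By the fundamental theorem of Hopf modules, $\iota_n$ is bijective. It takes $\Delta$ to the coaction of $F(M_n)$.

Let $\act$ be the action on $H$ obtained by transport through $\iota_n$, and set $\psi_n(h):=\varepsilon(h\act1)$. Applying $\on{id}\otimes\varepsilon$ to (\ref{eq:YD}) with $v=1$, we get $h\act1=h_1\psi_n(h_2)S(h_3)$. As $\star$ is a morphism of $\YD(H)$,
$$
h\act a=(h_1\act_\varepsilon a)(h_2\act1)=h_1\psi_n(h_2)\,a\,S(h_3).
$$
In particular, $\varepsilon(h\act a)=\psi_n(h)\varepsilon(a)$. Taking $a=h'\act1$ shows that $\psi_n$ is a character. \hfill\qed\medskip

\begin{prop}\label{prop:large}
For each $a\in H^\Gamma$, we have $\iota_n(a)\in B_n$ for all large $n$.
\end{prop}

{\em Proof.} The term of degree $k$ of $J$ is a finite sum of operators $(x\otimes y)(\nu\otimes\nu')$. Here $x,y\in U(\g)$, and $\nu,\nu'$ are monomials in elements of $\n$, of total length $k$. These elements do not depend on the modules.

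Such an operator kills $a\otimes u^n$ if $\nu'$ has positive length. It also kills it if $\nu$ is longer than a bound which depends only on $a$. Hence
$$
J(a\otimes u^n)=\sum_ja_j\otimes y_j(u^n),
$$
where the sum is finite, and $a_j\in\cA^\Gamma$, $y_j\in U(\g)$ are independent of $n$.

Now $y_j(u^n)/u^n$ is a polynomial in $n$ with coefficients in $\cA^\Gamma$. So there is a finite dimensional subspace $E\subset\cA^\Gamma$ such that $\iota_n(a)\in Eu^n$ for all $n$. By (\ref{eq:union}), $Eu^n\subset B_n$ for large $n$. \hfill\qed\medskip

\section{Finite dimensional subspaces of ideals}

Proposition \ref{prop:large} only deals with $\Gamma$-invariant elements. Since $\Gamma$ is unipotent, a leading term argument extends it far enough to treat all ideals. We set $B:=F(B_1)$; this is a finite dimensional $H$-module.

\begin{thm}\label{thm:finite}
Let $P\subsetneq I$ be ideals of $H$. There exist $n\geq1$, a character $\psi$ of $H$, and a nonzero finite dimensional subspace $W\subset I/P$ stable under $\act_\psi$, such that $\psi$ and all the composition factors of $W$ are composition factors of $B^{\otimes n}$.
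\end{thm}

{\em Proof.} Let $\mm$ be the augmentation ideal of $U(\on{Lie}\Gamma)$, and let $H_d\subset H$ be the subspace killed by $\mm^{d+1}$. Then $H_{-1}=0$, $H_0=H^\Gamma$ and $H=\bigcup_dH_d$. By Proposition \ref{prop:twist}, $\Gamma$ commutes with $\act_{\psi_n}$ for each $n$. So each $H_d$ is stable under all these actions.

Let $d$ be minimal such that $I\cap H_d\not\subset P$, and choose $a\in I\cap H_d$ outside $P$. Let $z_1,\dots,z_s\in\mm^d$ span $\mm^d/\mm^{d+1}$. The map
$$
\zeta:H_d\to(H^\Gamma)^s,\qquad b\mapsto(z_1b,\dots,z_sb)
$$
has kernel $H_{d-1}$, and it commutes with all the $\act_{\psi_n}$. By Proposition \ref{prop:large}, we can choose $n$ such that $\iota_n(z_ia)\in B_n$ for all $i$.

Set $\psi:=\psi_n$ and $U:=H\act_\psi a\subset I\cap H_d$. The module $\zeta(U)$ is generated by $\zeta(a)$. So $U/(U\cap H_{d-1})$ embeds in $F(B_n)^s$. The minimality of $d$ gives $U\cap H_{d-1}\subset P$. Therefore $W:=(U+P)/P$ is a nonzero subquotient of $F(B_n)^s$.

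The module $F(B_n)$ is a quotient of $B^{\otimes n}$, which proves the statement about $W$. Finally, $\varepsilon\circ\iota_n^{-1}$ is a module map from $F(B_n)$ to the character $\psi$. It is nonzero, since it takes $u^n$ to $1$. \hfill\qed\medskip

\section{Applications}

\subsection{Solvable Lie bialgebras}

\begin{lemma}\label{lem:Lie}
Under either hypothesis of Theorem A, the composition factors of $B$ are one-dimensional.
\end{lemma}

{\em Proof.} Only the case where $\g$ is solvable needs an argument. As $F$ is exact, it suffices to treat $F(V)$, where $V\in\cO$ is simple and finite dimensional. The image $\s$ of $\D$ in $\on{End}(V)$ is reductive, and its center consists of scalars. We denote images in $\s$ and $\s\otimes\s$ by a bar.

The solvable algebra $\bar\g$ lies in a Borel subalgebra $\bb$ of $\s$. The algebra $\bar\n$ consists of nilpotent operators, so it lies in the nilradical $\uu$ of some Borel subalgebra. Now $\s=\bar\g+\bar\n$, while $\dim\bb+\dim\uu=\dim\s$. So $\bar\g=\bb$, $\bar\n=\uu$ and $\s=\bb\oplus\uu$.

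The tensor $\bar t$ is symmetric and invariant. It is therefore a linear combination of the Casimir tensors of the simple factors of $\s$ and of the square of a central element. These tensors remain linearly independent in $(\s/\uu)^{\otimes2}$, where $\bar t$ maps to zero. So $\bar t=0$, and
$$
\bar r=-\bar r^{21}\in(\bb\otimes\uu)\cap(\uu\otimes\bb)=0 .
$$

The cobracket of $\g$ is the coboundary of $r$. Hence $\g\to\bb$ is a Lie bialgebra morphism, where $\bb$ has the zero cobracket, and the induced coaction $V\to\bb\otimes V$ is zero. By Theorem \ref{thm:EK}(c), $F(V)$ is the pull-back of the module $V$ along a morphism $H\to U(\bb)$, which is onto since $\g\to\bb$ is. We conclude by Lie's theorem. \hfill\qed\medskip

\subsection{Proof of Theorem A}

Let $\Lambda$ be the group of characters generated by the composition factors of $B$. Let $\Sigma$ be the group of automorphisms of $H$ generated by the $\tau^l_\lambda$ and $\tau^r_\lambda$, for $\lambda\in\Lambda$. By Section \ref{sec:conn}, $\Sigma$ is finitely generated and nilpotent. So all its subgroups are finitely generated.

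\smallskip
{\em Normal elements.} Let $P\subsetneq I$ be ideals. By Theorem \ref{thm:finite} and Lemma \ref{lem:Lie}, there are $\psi,\lambda\in\Lambda$ and a nonzero $a\in I/P$ such that $h\act_\psi a=\lambda(h)a$ for all $h\in H$. Then in $H/P$,
$$
\tau^r_\psi(h)\,a=(h_1\act_\psi a)\,h_2=a\,\tau^l_\lambda(h).
$$
So for some $\sigma\in\Sigma$,
\begin{equation}\label{eq:normal}
h\,a=a\,\sigma(h)\qquad\text{for all }h\in H .
\end{equation}
In particular $a$ is normal. This proves (a).

\smallskip
{\em The Dixmier--Moeglin equivalence.} By Section \ref{sec:conn}, it remains to show that a rational prime $P$ is locally closed. Set $A:=H/P$.

Consider the pairs $(a,\sigma)$ satisfying (\ref{eq:normal}), where $\sigma\in\Sigma$ and $a\in A$ is nonzero. As $A$ is prime, each such $a$ is regular. Conjugation by $a$ in $\on{Frac}(A)$ restricts to an automorphism of $A$, which is induced by $\sigma$. The elements $\sigma$ which occur generate a subgroup of $\Sigma$. Choose pairs $(a_1,\sigma_1),\dots,(a_k,\sigma_k)$ such that $\sigma_1,\dots,\sigma_k$ generate this subgroup. The $a_i$ are normal and regular, so they generate an Ore set.

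Let $I$ be a prime strictly containing $P$. By the above, there is a pair $(a,\sigma)$ with $a\in I/P$. Writing $\sigma$ as a word in the $\sigma_i^{\pm1}$, we get a word $w$ in the $a_i^{\pm1}$ such that $a$ and $w$ induce the same automorphism of $A$. Then $aw^{-1}$ is central in $\on{Frac}(A)$, so it is a scalar.

It follows that $a$ is invertible in $A[a_1^{-1},\dots,a_k^{-1}]$. Hence $I/P$ contains a product of the $a_i$. As $I$ is prime and the $a_i$ are normal, $I/P$ contains one of them. So the nonzero element $a_1\cdots a_k$ lies in every nonzero prime of $A$. This proves (b).

\smallskip
{\em Catenarity.} We use Theorem 1.6 of \cite{GL}. It concerns affine noetherian algebras of finite GK-dimension which are Auslander--Gorenstein and Cohen--Macaulay, and which satisfy (a) for all pairs of primes $P\subsetneq I$. Such an algebra is catenary, and if it is prime, it satisfies the height formula. By Section \ref{sec:conn} and (a), this applies to $H$, and proves (c). \hfill\qed

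\subsection{Proof of Theorem B}

We no longer assume solvability. By Hochschild's refinement of Ado's theorem (\cite{Ho}), $\D$ has a faithful finite dimensional module $V$ on which all ad-nilpotent elements act nilpotently. By Engel's theorem, $V\in\cO$.

Let $x\in H$ be primitive, and assume that it acts as zero on $F(V)$. The Hopf subalgebra generated by $x$ is $U(\kk x)$, so $x\in\g$ by naturality. The ideal $(x)$ is a Hopf ideal, and $F(V)$ is a Yetter--Drinfeld module over $H/(x)$. By naturality again, the action of $\g$ on $V$ factors through the Lie bialgebra of $H/(x)$, in which $x$ maps to zero. Since $V$ is faithful, $x=0$.

Let $L\subset H$ be the annihilator of $T:=\bigoplus_{n\geq0}F(V)^{\otimes n}$. Then $\varepsilon(L)=0$. The algebra $(H/L)^{\otimes2}$ acts faithfully on $T\otimes T$, and $\Delta(L)$ acts as zero there. So $L$ is a coideal, an observation due to Rieffel (\cite{Ri}). A nonzero coideal of a connected coalgebra contains a nonzero primitive element (\cite{Mont}, Theorem 5.3.1). Hence $L=0$, and $F(V)$ is the required module. \hfill\qed

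\end{document}
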